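\documentclass[article,aps,amsmath,nofootinbib,11pt]{revtex4}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\n{\mathbf{n}}
\def\p{\mathbf{p}}

\begin{document}

\title{Asymptotic Safety, Soft Gravitons and Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic safety has been argued to imply a minimal length when distances are
measured in running units. In fixed units the question has been tied to black
hole formation, which a running Newton's constant may prevent.
We give an argument that needs neither.
We measure the size of a collision by the coherence time of its gravitational
radiation, and assume only a relativistic scattering theory obeying Weinberg's
soft theorem. For massless beams we show that
1) the size is at least $6G\sum E\sin^2\theta$, where $G$ is the low energy
Newton's constant, the sum runs over outgoing matter and the coefficient is
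optimal under these assumptions, and
2) no collision that deflects any energy has size below $\sqrt{\pi G/2}$.
The bounds hold at all energies and for any ultraviolet completion.
They also give two sum rules for the running of $G$ in graviton emission.
\end{abstract}

\maketitle

\section{Introduction}

A theory is said to have a minimal length if its processes cannot be confined
to arbitrarily small regions. To give content to this statement one must say
how the size of a region is measured, and in what units.
In quantum gravity the usual argument is a version of Heisenberg's microscope:
a good resolution needs a large energy, and the gravitational field of this
energy spoils the resolution. It has been formulated in terms of the
gravitational pull of the probe \cite{mead}, of trapped surfaces \cite{dfr,tv}
and of the hoop conjecture \cite{cgh}; see \cite{hoss} for a review.
In these formulations the classical field equations are applied in the very
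region whose existence is in question.

This step cannot be taken for granted if gravity is asymptotically safe,
that is, if its Renormalization Group (RG) flow approaches a Fixed Point (FP)
in the ultraviolet (UV) \cite{eichhorn}. A simple approximation to the running
of Newton's constant with the cutoff $k$ is\footnote{We set $\hbar=c=1$.
Without an argument, $G$ always denotes the value measured at large distances.}
\be
\label{running}
G(k)=\frac{G}{1+k^2/k_0^2}\ ,\qquad k_0^2=\frac{\tilde G_*}{G}\ ,
\ee
where $\tilde G_*$ is the FP value of $k^2G(k)$.
Gravity weakens for $k>k_0$, and a horizon need not appear \cite{falls}.
Percacci and Vacca \cite{pv} observed that a minimal length survives in a
different sense: $k\sqrt{G(k)}$ is bounded, so the resolution $1/k$ cannot be
made small in units of the {\it running} Planck length.
A related conclusion follows from scale dependent metrics \cite{rs}.
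In fixed units, however, $1/k$ still goes to zero. Moreover, if the FP is only
an emergent property, valid up to a scale of new physics $m_{NP}$, the
argument of \cite{pv} allows distances as short as $1/m_{NP}$.

The closest result in fixed units is due to Basu and Mattingly \cite{basu}.
Assuming spherical symmetry and an effective action with running couplings,
they argued that a very small experiment is hidden by a trapped surface that
forms outside it. Whether black holes form in asymptotically safe collisions,
and whether they screen the FP as claimed in \cite{dvali,giddings}, is still
regarded as open \cite{critical,eichhorn}.
Meanwhile the cross sections of \cite{pv} have been refined using form factors
\cite{draper} and momentum dependent vertices \cite{chiesa,eckert},
and it has become clear that a FP alone does not guarantee bounded amplitudes
\cite{knorr}.

Here we derive a minimal length in fixed units without any assumption on the
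geometry of the collision region. As in nuclear physics \cite{eyw},
we use bremsstrahlung as a clock. Let $\tau(\n)$ be the coherence time of the
gravitational radiation emitted in the direction $\n$, at an angle $\theta$ to
the beams. It is defined in (\ref{tau}) below, and it cannot exceed the
diameter plus the lifetime of the source. For any collision of two massless
particles that removes some energy from the beam axis we will prove that
\be
\label{main}
\frac{3}{8\pi}\int d\Omega\,\sin^2\theta\;\tau\ \geq\
6G\,\Big\langle\sum_{\rm matter}E_i\sin^2\theta_i\Big\rangle\ ,
\qquad
\frac{1}{4\pi}\int d\Omega\;\tau^2\ \geq\ \frac{\pi G}{2}\ .
\ee
Both left hand sides are normalized angular averages.
The bounds extend to hard collisions of massive particles.

The starting point is familiar. The radiation spectrum is flat at low
frequency, so it must be cut off somewhere \cite{smarr}, and in trans-Planckian
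collisions the cutoff has been estimated to be of order $1/GE$ \cite{gv,abv}.
Constraints on the timing of a classical wave with prescribed energy and memory
have also been studied \cite{slabs}.
The additional step taken here is to include the radiation among its own
sources, with an angular weight for which no cancellation can occur.
This gives closed inequalities with explicit constants.
Applied to the shot noise of the gravitons, it gives the Planck length.

In section II we state our assumptions and derive the identity on which
everything rests. In section III we explain how the size of a collision is read
from its radiation. In section IV we prove (\ref{main}), show that the first
coefficient is optimal and apply the results to the running of $G$.
Section V discusses their scope.

\section{Asymptotic Safety and the soft theorem}

Whatever happens in the UV, a realistic RG trajectory has to reproduce
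Einstein's theory for very long waves. We will use only this end of the flow.

Consider scattering in four dimensional, asymptotically flat spacetime, with
the beams along the $z$ axis. We fix a class of events, for example those in
which an energetic particle enters a given detector. The class must have a
finite, nonzero cross section and bounded total energy, and membership must not
be affected by adding a graviton of vanishing energy.
Brackets denote the average over the class, with everything that is not
observed summed over. The energy radiated per unit frequency and solid angle,
$I(\omega,\n)\geq0$, is defined by
\be
\label{spectrum}
\Big\langle\sum_a F(\omega_a,\n_a)\Big\rangle
=\int d\Omega\int_0^\infty\frac{d\omega}{\omega}\,I(\omega,\n)\,F(\omega,\n)
\ee
for all $F\geq0$, where $a$ labels the outgoing gravitons.
All other particles will be called matter. We make two assumptions.

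(a) The theory is Lorentz invariant and probabilities are nonnegative.
The initial and final states of each event consist of massless or massive
particles of positive energy, with the same total four-momentum.

(b) Weinberg's soft theorem holds \cite{weinberg}. To state it, let $A,B$ label
an orthonormal frame perpendicular to $\n$, and define for each event
\be
\label{soft}
S_{AB}(\n)=\sum_i\eta_i\,s_{AB}(p_i,\n)\ ,\qquad
s_{AB}(p,\n)=\frac{p_Ap_B-\frac12\delta_{AB}\,p_Cp_C}{E-\p\cdot\n}\ ,
\ee
with $\eta_i=+1$ for outgoing and $\eta_i=-1$ for incoming particles.
The sum includes the gravitons. Then
\be
\label{zfl}
I(0,\n)\equiv\lim_{\omega\to0}I(\omega,\n)
=\frac{G}{2\pi^2}\,\langle S_{AB}S_{AB}\rangle\ .
\ee

The coupling in (\ref{zfl}) is the low energy $G$, however hard the collision.
The limit is taken at fixed collision energy, and we assume nothing about the
rate at which it is approached. The logarithms that loops generate in four
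dimensions affect only subleading terms \cite{sahoo}.
The associated soft divergences have recently been recovered in an
asymptotically safe calculation \cite{eckert}.

In the classical theory (\ref{zfl}) is the memory effect
\cite{christodoulou,thorne}. If the wave is $C_{AB}(u,\n)/r$, with $u$ the
retarded time, and $N_{AB}=\partial_uC_{AB}$, then
\be
\label{classical}
\int du\,N_{AB}=4G\,S_{AB}\ ,\qquad
\frac{dE_{\rm rad}}{d\Omega}=\frac{1}{32\pi G}\int du\,N_{AB}N_{AB}\ .
\ee
A final black hole then counts as a massive particle.

It is convenient to eliminate masses. Replace each massive particle by a shell
of massless ones that is isotropic in its rest frame and has the same
four-momentum. This does not change $S_{AB}$. Indeed, the change is the soft
factor for the decay of the particle into the shell, which is Lorentz covariant
because the decay conserves momentum. In the rest frame it is a traceless
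symmetric tensor invariant under rotations about $\n$, and so it vanishes.
We will always understand that this replacement has been made.

Now take a massless particle of energy $E$ and direction $\mathbf m$.
In polar coordinates $(\vartheta,\varphi)$ centered on $\mathbf m$, with
$x=\cos\vartheta$, one has
$s_{\vartheta\vartheta}=-s_{\varphi\varphi}=E(1+x)/2$ and
$s_{\vartheta\varphi}=0$. In particular $s_{AB}$ is bounded by $E$, so
(\ref{soft}) converges absolutely even for infinitely many gravitons.
Let $f$ be a smooth function on the sphere, $\bar f(x)$ its average over
$\varphi$, and $D_A$ the covariant derivative. The average over $\varphi$ of
$D_\vartheta D_\vartheta f-D_\varphi D_\varphi f$ is $(1-x^2)\bar f''$.
Two integrations by parts give
\begin{align}
\frac{1}{4\pi}\int d\Omega\,s_{AB}D_AD_Bf
&=\frac E4\int_{-1}^1dx\,(1+x)(1-x^2)\,\bar f''\nonumber\\
&=Ef(\mathbf m)-\frac E2\int_{-1}^1dx\,(1+3x)\,\bar f\nonumber\\
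&=Ef(\mathbf m)-\frac{1}{4\pi}\int d\Omega\,(E+3\,\p\cdot\n)\,f\ .
\end{align}
The last term is linear in the four-momentum and cancels in the sum over
particles. Hence, in every event,
\be
\label{ward}
\sum_i\eta_iE_if(\mathbf m_i)=\frac{1}{4\pi}\int d\Omega\,S_{AB}D_AD_Bf\ .
\ee
This is the known conservation law for supertranslation charges
\cite{hlms,sz}.

We choose $f=\sin^2\theta$, with $(\theta,\phi)$ now referred to the beam axis.
This function is nonnegative, so outgoing particles cannot cancel one another
on the left of (\ref{ward}), and it vanishes on the beams.
Its traceless Hessian is diagonal, with entries $-\sin^2\theta$ and
$+\sin^2\theta$ in the $\theta$ and $\phi$ directions. Define
\be
q=\sum_{\rm outgoing\ matter}E_i\sin^2\theta_i
-\sum_{\rm incoming}E_i\sin^2\theta_i\ ,\qquad
Y=\sum_a\omega_a\sin^2\theta_a\ ,
\ee
and $\sigma=S_{\phi\phi}-S_{\theta\theta}$.
Since $S_{AB}S_{AB}\geq\sigma^2/2$, equations (\ref{ward}) and (\ref{zfl}) give
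\be
\label{key}
q+Y=\frac{1}{4\pi}\int d\Omega\,\sin^2\theta\;\sigma(\n)\ ,\qquad
\langle\sigma^2(\n)\rangle\leq\frac{4\pi^2}{G}\,I(0,\n)\ .
\ee
The first relation says that energy cannot leave the beam axis without changing
the distant gravitational field. The second says that this change must be
carried by radiation.

For massless beams the incoming term in $q$ vanishes and $q\geq0$.
An outgoing matter particle of energy $E$ and transverse momentum $p_\perp$
contributes at least $p_\perp^2/E$. This is an equality in the massless case,
and for a shell it follows from the Cauchy--Schwarz inequality.
A beam particle of mass $m$ subtracts at most $m$, because
$E_i\sin^2\theta_i\leq|\p_{i\perp}|$ and the transverse momenta in its shell
are the same as in the rest frame. Thus an event containing such an outgoing
particle has
\be
\label{qlower}
q\geq\frac{p_\perp^2}{E}-m_1-m_2\ ,
\ee
where $m_1,m_2$ are the masses of the beams.

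\section{Scattering signatures of a finite size}

A short burst has a broad spectrum. The equivalent bandwidth of the radiation
in the direction $\n$ is its total energy divided by its peak spectral density.
We define the coherence time as $\pi$ times the inverse of this bandwidth:
\be
\label{tau}
\tau(\n)=\frac{\pi\,\sup_\omega I(\omega,\n)}
{\int_0^\infty d\omega\,I(\omega,\n)}\ ,
\ee
with $\tau=0$ if nothing is emitted. This is built from inclusive cross
sections and is measured by distant clocks. It depends neither on a gauge nor
on a cutoff, and it is insensitive to where and when each event takes place.

To see that $\tau$ bounds the extension of the source, consider the
autocorrelation of the wave, which an interferometer would measure:
\be
\Gamma(u,\n)=\frac{1}{32\pi G}\int dv\,
\langle:\!N_{AB}(v,\n)N_{AB}(v+u,\n)\!:\rangle
=\int_0^\infty d\omega\,I(\omega,\n)\cos\omega u\ .
\ee
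Extending $I$ to an even function and omitting $\n$, we have
$I(\omega)=\pi^{-1}\int du\,\Gamma(u)e^{i\omega u}$. Therefore
\be
\label{corr}
\tau\leq\frac{1}{\Gamma(0)}\int_{-\infty}^\infty du\,|\Gamma(u)|\ .
\ee
So the field stays correlated at least for a time $\tau$.

Suppose next that the burst lasts at most $T$, so that $\Gamma(u)=0$ for
$|u|\geq T$. We use a standard argument for positive definite functions
\cite{boas}. The periodic function $\sum_jI(\omega+2\pi j/T)$ has Fourier
coefficients $T\,\Gamma(lT)/\pi$, with $l$ an integer, and only the one with
$l=0$ survives. All terms in the sum are nonnegative, so
$I(\omega)\leq T\,\Gamma(0)/\pi$, that is $\tau\leq T$.
Now, if a distant observer can trace the radiation back to a region of diameter
$d$ that is active for a time $t$, the burst lasts at most $d+t$ in every
direction. Hence
\be
\label{size}
d+t\geq\tau(\n)\qquad\mbox{for all }\n\ .
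\ee
It is in this sense that we call $\tau$ the size of the
collision.\footnote{A sharply bounded burst is an idealization, and in the
quantum theory it is incompatible with a bounded total energy.
The general statement is (\ref{corr}). The proofs below use only the
definition (\ref{tau}).}

The soft theorem controls $I(0,\n)$, so we will need the ratios
\be
\label{ab}
\alpha(\n)=\frac{I(0,\n)}{\int_0^\infty d\omega\,I(\omega,\n)}\ ,\qquad
\beta(\n)=\frac{I(0,\n)}{\int_0^\infty d\omega\,\omega\,I(\omega,\n)}\ .
\ee
The denominators are finite in almost all directions, since the energy is
bounded. They are positive whenever $I(0,\n)>0$.
Where $I(0,\n)=0$ we set $\alpha=\beta=0$. In such a direction $\sigma$
vanishes with probability one, by (\ref{key}), so these directions can be
omitted from all the integrals that contain $\sigma$.

Both ratios are controlled by $\tau$. It is immediate that
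$\alpha\leq\tau/\pi$. For $\beta$, we may assume that $I_{\max}=\sup_\omega I$
is finite. Let $W=\pi/\tau$, and let $I_W$ equal $I_{\max}$ for $\omega<W$ and
zero otherwise. The functions $I$ and $I_W$ have the same integral, and
$(\omega-W)(I-I_W)\geq0$ everywhere. Integrating, we find
$\int d\omega\,\omega I\geq I_{\max}W^2/2$. Altogether,
\be
\label{abtau}
\alpha\leq\frac{\tau}{\pi}\ ,\qquad\beta\leq\frac{2\tau^2}{\pi^2}\ .
\ee

\section{Asymptotic Safety and Minimal length}

We begin with the bound that grows with energy. The Cauchy--Schwarz inequality,
applied to the first equation in (\ref{key}), gives in every event
\be
(q+Y)^2\leq\frac{1}{16\pi^2}
\left(\int d\Omega\,\sin^2\theta\;\alpha\right)
\left(\int d\Omega\,\sin^2\theta\;\frac{\sigma^2}{\alpha}\right)\ .
\ee
The first bracket is the same for all events. We may assume that it is finite,
since otherwise there is nothing to prove. By (\ref{key}), (\ref{ab}) and
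(\ref{spectrum}), the average of the second is at most
\be
\frac{4\pi^2}{G}\int d\Omega\,\sin^2\theta\int_0^\infty d\omega\,I
=\frac{4\pi^2}{G}\,\langle Y\rangle\ .
\ee
Thus
\be
\label{master1}
\langle(q+Y)^2\rangle\leq\frac{\langle Y\rangle}{4G}
\int d\Omega\,\sin^2\theta\;\alpha\ .
\ee
The radiated energy appears quadratically on the left and linearly on the
right, so radiating more cannot make a collision arbitrarily fast.
Let $Q=\langle q\rangle$ and suppose $Q>0$. Then (\ref{master1}) forces
$\langle Y\rangle>0$, and its left hand side is at least
$(Q+\langle Y\rangle)^2\geq4Q\langle Y\rangle$. We obtain
\be
\label{sum1}
\int d\Omega\,\sin^2\theta\;\alpha\geq16\,G\,Q\ .
\ee
Using (\ref{abtau}) in (\ref{master1}), we have more precisely
\be
\label{bound1}
\bar\tau\equiv\frac{3}{8\pi}\int d\Omega\,\sin^2\theta\;\tau
\ \geq\ \frac{3G}{2}\,\frac{(Q+\langle Y\rangle)^2}{\langle Y\rangle}
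\ \geq\ 6\,G\,Q\ .
\ee
This is the first inequality in (\ref{main}). It holds for any initial state.

Planck's constant has played no role so far, and (\ref{bound1}) is also a
statement about classical collisions. On its own it would allow an arbitrarily
small size when $Q$ is small. This is prevented by the fact that the radiation
comes in quanta. Assume that $q\geq0$ in every event, and that $q+Y$ is not
zero with probability one. The first condition is automatic for massless beams.
For massive beams, by (\ref{qlower}), it holds whenever the events contain a
matter particle with $p_\perp^2/E\geq m_1+m_2$.
We apply the Cauchy--Schwarz inequality again, with different weights:
\be
(q+Y)^2\leq\frac{1}{16\pi^2}
\left(\int d\Omega\,\beta\right)
\left(\int d\Omega\,\sin^4\theta\;\frac{\sigma^2}{\beta}\right)\ .
\ee
Averaging as before, and using (\ref{spectrum}) with $F=\omega^2\sin^4\theta$,
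\be
\label{master2}
\langle(q+Y)^2\rangle\leq\frac{1}{4G}\left(\int d\Omega\,\beta\right)
\Big\langle\sum_a\omega_a^2\sin^4\theta_a\Big\rangle\ .
\ee
But $q+Y$ is a sum of nonnegative terms, so in every event
\be
\sum_a\omega_a^2\sin^4\theta_a\leq Y^2\leq(q+Y)^2\ .
\ee
No assumption on the statistics of the gravitons is involved here.
The quantity $\langle(q+Y)^2\rangle$ is finite and nonzero, and it now cancels
from (\ref{master2}), together with all other dependence on the process:
\be
\label{sum2}
\int d\Omega\,\beta\geq4G\ .
\ee
With (\ref{abtau}) this becomes
\be
\label{bound2}
\frac{1}{4\pi}\int d\Omega\;\tau^2\geq\frac{\pi G}{2}\ ,
\ee
and the proof of (\ref{main}) is complete.
The mechanism is simple. Each graviton that leaves the beam axis is itself a
source of soft gravitons. If the soft spectrum extended beyond the Planck
scale, it would contain more gravitons than can be reconciled with the memory
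that generates it.

We can now state our main conclusion. For the collisions considered above there
are always directions in which
\be
\label{both}
\tau\geq\max\left\{6\,G\,Q\,,\ \sqrt{\pi G/2}\right\}\ ,
\ee
up to an arbitrarily small error if the supremum of $\tau$ is not attained.
By (\ref{size}), the same bound applies to the diameter plus the lifetime of
the source. The second entry is about $1.25$ Planck lengths, in fixed low
energy units. Since the result holds in every frame, it also covers small angle
scattering. For massless beams, boosting along the axis until the detected
particle leaves at a right angle gives $Q\geq p_\perp$, and so
$\bar\tau\geq6Gp_\perp$ in that frame.

Could the coefficient $6$ be improved? Consider two classical massless beams of
equal energy, each of which loses an energy $(M+M_g)/2$.
Let $M$ go into matter at rest, or emitted isotropically, and $M_g$ into
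isotropic gravitational radiation. The isotropic parts do not contribute to
(\ref{soft}). The beams give $S_{\theta\phi}=0$ and a constant $\sigma=M+M_g$.
Take the waveform
\be
N_{\phi\phi}=-N_{\theta\theta}=\frac{2G\sigma}{T}\quad\mbox{for }0<u<T\ ,
\ee
with $N_{AB}=0$ otherwise. It has the memory required by (\ref{classical}) and
carries an energy $G\sigma^2/4\pi T$ per unit solid angle. This equals
$M_g/4\pi$ if
\be
T=\frac{G\,(M+M_g)^2}{M_g}\ .
\ee
The spectrum peaks at $\omega=0$, and $\tau=T$. For $M_g=M$ we have
$\tau=4GM$ and $Q=2M/3$, so (\ref{bound1}) is an equality.
These are asymptotic data, and we do not claim that a particular dynamics
produces them. They show that the conservation laws and the soft theorem allow
no larger coefficient. Notice that $4GM$ is the Schwarzschild diameter of the
mass $M$, although no horizon entered the argument.

The same inequalities limit the mean power of a collision. For massless beams
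$Y\leq q+Y$, so (\ref{master1}) also gives
$\bar\tau\geq\frac32G\langle q+Y\rangle$. For isotropic products this and
(\ref{bound1}) read
\be
\frac{M+M_g}{\bar\tau}\leq\frac1G\ ,\qquad\frac{M}{\bar\tau}\leq\frac{1}{4G}\ .
\ee
The example above saturates the first for $M=0$ and the second for $M=M_g$.
Both values have been conjectured as maximal luminosities
\cite{gibbons,cardoso}. As unrestricted bounds on the peak power they fail
\cite{cardoso}, but they hold for these averages.

One might suspect that (\ref{bound1}) merely detects a faint, long tail behind
a very fast signal. For classical waves this is easily checked.
Choose in each direction any interval of retarded time of length $T$, and let
$4G\sigma_T$ be the integral of $N_{\phi\phi}-N_{\theta\theta}$ over it.
Define $\kappa$ by
$\int d\Omega\sin^2\theta\,\sigma_T=\kappa\int d\Omega\sin^2\theta\,\sigma$,
so that it is the fraction of the memory accumulated in these intervals.
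By (\ref{classical}), $dE_{\rm rad}/d\Omega\geq G\sigma_T^2/4\pi T$.
The Cauchy--Schwarz inequality then gives $\kappa^2(Q+Y)^2\leq2TY/3G$, whence
\be
T\geq6\,G\,Q\,\kappa^2\ .
\ee
Any fixed fraction of the change in the field takes a time of order $GQ$.

Let us return to asymptotic safety and to the fixed angle experiments of
\cite{pv}. Take massless beams of center of mass energy $E$, and select events
in which the outgoing matter with $\sin\theta\geq\sin\theta_0$ carries at least
a fraction $1-\epsilon$ of the energy. Then $Q\geq(1-\epsilon)E\sin^2\theta_0$
and $\langle Y\rangle\leq\epsilon E$, so (\ref{bound1}) gives
\be
\label{fixedangle}
\bar\tau\geq GE\,\max\left\{6(1-\epsilon)\sin^2\theta_0\,,\
\frac{3(1-\epsilon)^2}{2\epsilon}\sin^4\theta_0\right\}\ .
\ee
If $E$ were the only scale of the process in the FP regime, the size would
decrease like $1/E$. Instead it increases at least linearly, whatever the value
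of $\tilde G_*$. The bound is stronger the closer the events are to being
elastic.

We can also test RG improvements of graviton emission. Suppose that, for some
identification $k(\omega)$ of the cutoff,
\be
\label{improve}
I(\omega,\n)\geq\frac{G(k(\omega))}{G}\,I(0,\n)
\qquad\mbox{for }\omega\leq\omega_m\mbox{ and all }\n\ .
\ee
This gives upper bounds on $\alpha$ and $\beta$ that do not depend on $\n$.
Inserting them in (\ref{sum1}) and (\ref{sum2}), we find the sum rules
\be
\label{rules}
\int_0^{\omega_m}d\omega\;G(k(\omega))\leq\frac{\pi}{6Q}\ ,\qquad
\int_0^{\omega_m}d\omega\;\omega\,G(k(\omega))\leq\pi\ .
\ee
With no running, they say that a collision can look pointlike to gravitons only
up to $\omega_m=\min\{\pi/6GQ,\sqrt{2\pi/G}\}$.
With $k=\omega$ and the running (\ref{running}), they become
\be
Gk_0\arctan\frac{\omega_m}{k_0}\leq\frac{\pi}{6Q}\ ,\qquad
\frac{\tilde G_*}{2}\,\ln\left(1+\frac{\omega_m^2}{k_0^2}\right)\leq\pi\ .
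\ee
By the first, this improvement cannot be valid even up to $k_0$ once
$Q>2/(3Gk_0)$. By the second, it cannot be valid for more than
$\pi/\tilde G_*$ e-foldings above $k_0$, in any of the collisions to which
(\ref{sum2}) applies. The emission of real gravitons must therefore be damped
more strongly than the FP law $G(\omega)\sim\tilde G_*/\omega^2$ suggests.

\section{Discussion}

The objection raised in \cite{pv} against the gravitational microscope was that
it trusts Einstein's equations where they should be modified.
We have seen that it suffices to trust them at infinite wavelength.
The minimal length that results is expressed in fixed units, it has an explicit
coefficient, and it requires no symmetry and no truncation of the effective
action. Since the RG trajectory enters only through its infrared end, it makes
no difference whether asymptotic safety is exact or emergent. In particular,
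new physics at $m_{NP}\gg G^{-1/2}$ does not allow collisions of size
$1/m_{NP}$.

The limits of the result should be kept in mind. The existence of a scattering
theory in flat space and the soft theorem are assumptions about the full
quantum theory, which we have not derived from the RG flow.
We do not claim that the constant in (\ref{bound2}) is optimal.
Above all, $\tau$ measures the collision as a whole, including the
rearrangement of its gravitational field. In QCD a pointlike hard process
coexists with long formation times, and our bounds do not exclude that some
inclusive matter observable is likewise sensitive to shorter scales.
They do not imply that a horizon forms, and they contradict neither the FP nor
the bounded two-body amplitudes of \cite{pv,draper,chiesa}.

What they show is that such amplitudes cannot describe a collision that shrinks
to a point. At trans-Planckian energy and fixed angle, the radiation must
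contain a frequency scale no larger than of order $1/GE$, far below both $E$
and $k_0$. Black hole formation would supply this scale. If it does not occur,
the scale has to come from the momentum dependence of the vertices with an
additional graviton. It is natural to look for it there, since
$\omega\sim1/GE$ is where the product of a hard momentum and the graviton
momentum becomes Planckian. Calculations of these vertices have begun
\cite{chiesa,eckert}, and (\ref{sum1}) and (\ref{sum2}) are quantitative tests
that the resulting inclusive spectra will have to pass.

\end{document}
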